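\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{The Least Visibility of Nonsingular Cloaks for the Helmholtz Equation: Universal Bounds for Partial and Full Cloaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized transformation optics gives nonsingular approximate cloaks, but their material parameters degenerate as the accuracy improves. We study whether any other design can do better on a given band of frequencies. The competitors are all media with a measurable, anisotropic, frequency-independent density and a passive compressibility, which may be dispersive and lossy. No symmetry, change of variables or bound on the wave speed is assumed. There are three results.
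1) In every dimension $N\geq2$, the least visibility of a cloak of total mass $M$ for arbitrary contents is comparable to $1/M$. Regularized transformation optics attains this order. The order does not improve if only the forward scattering of one plane wave has to be suppressed.
2) In $\R^3$, even with an ideal sound-hard lining, a cloak with ellipticity constant $\lambda$ has visibility at least $c(\lambda/\log(2/\lambda))^8$ in one of any six generic directions. If the density is constant and isotropic near one point of the lining, the bound becomes $c\lambda^5$, which is attained.
3) Both bounds come from an exact sum rule at imaginary frequency, which remains valid for supersonic media.
\end{abstract}

\section{Introduction}

We investigate how invisible a cloak made of nonsingular acoustic materials can be.

Let $N\geq2$ and $R>1$, and let $B_r$ be the ball of radius $r$ centered at the origin of $\R^N$. A medium is described by a real symmetric matrix $\sigma$ and a scalar $q$, with $\sigma=I$ and $q=1$ outside $B_R$. It is called \emph{regular} if $q$ is bounded and
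\begin{equation}\label{eq:reg}
\lambda I\leq\sigma(x)\leq\Lambda I\quad\text{for a.e. }x,
\end{equation}
where $0<\lambda\leq1\leq\Lambda$. A plane wave with direction $d\in\mathbb S^{N-1}$ and wave number $k$ produces the pressure field $u$ solving
\begin{equation}\label{eq:helm}
\dv(\sigma\nabla u)+k^2qu=0,\qquad u^s=u-e^{ikd\cdot x}\ \text{ outgoing}.
\end{equation}
Physically, $\sigma^{-1}$ is the density tensor and $q$ is the compressibility. We normalize the scattering amplitude as
\begin{equation}\label{eq:amp}
A(\hat x,d,k)=\int_{\partial B_L}\big(u^s\,\partial_\nu e^{-ik\hat x\cdot x}-e^{-ik\hat x\cdot x}\,\partial_\nu u^s\big),\qquad L=R+10 .
\end{equation}
For real $k$, the far-field pattern is $c_Nk^{(N-3)/2}A$, with $c_N\neq0$.

\begin{defin}\label{def:vis}
Fix a band $J=[k_1,k_2]$ with $0<k_1<k_2$. The \emph{cloak} is the part of the medium in $B_R\setminus B_1$, and the \emph{content} is the part in $B_1$. The \emph{mass} of the cloak is $M=\int_{B_R\setminus B_1}\|\sigma^{-1}\|$. The \emph{visibility} and the \emph{forward visibility in the direction $d$} are
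\[
V=\sup_{k\in J}\ \sup_{\hat x,d}|A(\hat x,d,k)|,\qquad V_d=\sup_{k\in J}|A(d,d,k)| .
\]
\end{defin}

A full cloak has to make $V$ small. A partial cloak has to make $V_d$ small whenever $d$ belongs to both its incident and its observation aperture.

The perfect cloaks of transformation optics \cite{GLU,Leo,PSS} are singular. Regular ones are obtained by blowing up a ball of radius $\ep$ in place of a point \cite{KSVW}. With the lossy layer of \cite{KOVW}, arbitrary contents are hidden with accuracy $1/|\log\ep|$ for $N=2$ and $\ep$ for $N=3$. A sound-hard lining, or a lossy layer of high density, gives $\ep^N$ \cite{LLS,LS}, and tuned coatings are studied in \cite{AKLL}. Li, Liu, Rondi and Uhlmann \cite{LLRU} gave a general theory in which a neighborhood of a point, a curve or a flat screen is blown up. Screens lead to partial cloaks. Rates for these constructions were found in \cite{DLU}.

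Each of these estimates concerns one design, and the optimization in \cite{CV} is over changes of variables. Likewise, Norris \cite{Nor1} showed that the mass diverges for cloaks that come from blowing up a point. This leaves open whether the degeneration belongs to the method or to cloaking itself, and whether a different design could be far more accurate with the same materials.

The bounds known to us that hold for all designs \cite{CM,CMW,MA} are either quasistatic or rely on the fact that no signal overtakes the incident wave. That fact has no analogue for sound, and transformation cloaks are supersonic. Their forward amplitude need not be a Herglotz function, and the usual sum rule need not hold; see \cite{Nor2}.

We prove lower bounds that require no limit on the speed. First, in every dimension, on every band and for every $d$,
\begin{equation}\label{eq:main}
\frac cM\leq\inf_{\text{mass}\,\leq M}\ \sup_{\text{contents}}V_d\leq\inf_{\text{mass}\,\leq M}\ \sup_{\text{contents}}V\leq\frac CM
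\end{equation}
for all large $M$ (Theorem~\ref{thm:mass}). The infimum runs over all passive cloaks in the sense of Definition~\ref{def:adm}, and the upper bound is attained by a regularized transformation cloak. In particular, the divergence of the mass occurs for every broadband cloak that hides arbitrary contents.

Second, suppose that an ideal sound-hard lining is supplied at no cost. The content is then irrelevant, and the remaining obstruction is topological. We show that in $\R^3$ every cloak satisfying \eqref{eq:reg} has
\[
V\geq c\,\big(\lambda/\log(2\Lambda/\lambda)\big)^{8}
\]
(Theorem~\ref{thm:hard}). Hence no design has an accuracy that beats every power of the contrast. If the density is constant and isotropic near one point of the lining, the optimal order is exactly $\lambda^5$. Six directions suffice for these bounds, so they apply to the partial cloaks of \cite{LLRU} with any aperture of positive width.

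The lower bounds are the contribution of this paper; the cloaks giving the upper bounds are variants of known ones. The main new tools are the sum rule of Proposition~\ref{prop:sum}, its linear comparison with the visibility in Theorem~\ref{thm:band}, and a degree argument for harmonic coordinates that need not be injective.

The plan is as follows. Section~\ref{sec:set} describes the admissible media. Section~\ref{sec:imag} contains the analysis at imaginary frequency. Sections~\ref{sec:arb} and~\ref{sec:hard} apply it to arbitrary contents and to sound-hard linings. Section~\ref{sec:con} constructs three cloaks, and Section~\ref{sec:dis} discusses the results.

\section{General setting for the cloaks}\label{sec:set}

Let $\mathbb C_+=\{\Im k>0\}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$, $R$ and $J$. They never depend on the cloak.

\begin{defin}\label{def:adm}
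A configuration $(K,\sigma,q)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[i)] $K\subset\overline{B_1}$ is empty or is the closure of a Lipschitz open set, and $G=\R^N\setminus K$ is connected.
\item[ii)] $\sigma$ is real, symmetric, measurable and independent of $k$, and satisfies \eqref{eq:reg} in $G$ for some $\lambda,\Lambda$.
\item[iii)] The map $k\mapsto q(\cdot,k)\in L^\infty(G)$ is holomorphic near $\mathbb C_+\cup J$. It is real on the positive imaginary axis, and $\Im(kq)\geq0$ for $k\in\mathbb C_+$.
\item[iv)] $\sigma=I$ and $q=1$ outside $B_R$.
\end{enumerate}
\end{defin}

Condition iii) expresses passivity and causality. It allows $q=q_1+iq_2/k$ with any bounded $q_1,q_2\geq0$, as well as damped resonant media.

The obstacle $K$ is sound-hard. Accordingly, all equations in $G$ are meant weakly, with test functions that need not vanish on $\partial K$. We write $G_L=G\cap B_L$ and
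\[
\LL=\dv(\sigma\nabla\,\cdot),\qquad\Gamma(u,v)=\sigma\nabla u\cdot\nabla v,\qquad\Gamma(u)=\Gamma(u,\bar u),\qquad b_k(u,v)=\int_G\Gamma(u,v)-k^2quv .
\]

Set $q_*=q(\cdot,i)$ and $\gamma=-\partial_\kappa q(\cdot,i\kappa)|_{\kappa=1}$. The Herglotz representation of $kq$ gives, for a.e.\ $x$,
\[
q(x,k)=q_\infty(x)+\int_\R\frac{d\mu_x(s)}{s^2-k^2},\qquad q_\infty\geq0,\quad\mu_x\geq0 .
\]
Consequently
\[
\gamma=\int\frac{2\,d\mu_x}{(s^2+1)^2},\qquad q-q_*=\int\frac{(1+k^2)\,d\mu_x}{(s^2-k^2)(s^2+1)},\qquad\frac{\Im(kq)}{\Im k}=q_\infty+\int\frac{s^2+|k|^2}{|s^2-k^2|^2}\,d\mu_x .
\]
Let $T$ be the convex hull of $J\cup\{|k-i|\leq1/2\}$. For $k\in T\setminus J$ we have $|s^2-k^2|\geq c(s^2+1)\Im k$. It follows that
\begin{equation}\label{eq:pass}
0\leq\gamma\leq2q_*,\qquad|q-q_*|\leq C\gamma/\Im k,\qquad\Im(kq)\geq c\,q_*\Im k .
\end{equation}
Taking the imaginary part of $\bar k\,b_k(\eta,\bar\eta)$, we obtain
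\begin{equation}\label{eq:coer}
|b_k(\eta,\bar\eta)|\geq c\,\Im k\,\|\eta\|_*^2,\qquad\text{where }\ \|\eta\|_*^2=\int_G\Gamma(\eta)+q_*|\eta|^2 .
\end{equation}

The same holds locally uniformly in $\mathbb C_+$, and $\|\cdot\|_*$ is an equivalent norm on $H^1(G)$. Thus for $k\in\mathbb C_+$ problem \eqref{eq:helm} has a unique solution with $u^s\in H^1(G)$. By the analytic Fredholm theorem, applied in $G_L$ with the exterior Dirichlet-to-Neumann map, the solution continues meromorphically across $J$. It is the unique outgoing solution at all but finitely many points of $J$. Those points are omitted from the suprema in Definition~\ref{def:vis}. No unique continuation property is needed.

We shall use a form of the classical variational principle for the amplitude.

\begin{lem}\label{lem:var}
Let $U,U'\in H^1_{loc}(\overline G)$ agree with $e=e^{ikd\cdot x}$ and $e'=e^{-ik\hat x\cdot x}$ outside a compact subset of $B_L$. The residuals $r=b_k(U,\cdot)$ and $r'=b_k(U',\cdot)$ are supported in $B_L$, and so they extend to $H^1_{loc}(\overline G)$. The function $s=u-U$ is outgoing and satisfies $b_k(s,\cdot)=-r$. Moreover,
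\[
A(\hat x,d,k)=-\mathcal B-r'(s),\qquad\mathcal B=\int_{G_L}\big(\Gamma(U,U')-k^2qUU'\big)-\int_{B_L}\big(\nabla e\cdot\nabla e'-k^2ee'\big).
\]
\end{lem}

\begin{proof}
By Green's formula, the first integral in $\mathcal B$ equals $\int_{\partial B_L}e'\partial_\nu u$ when $U$ is replaced by $u$. It equals $r'(s)+\int_{\partial B_L}s\,\partial_\nu e'$ when $U$ is replaced by $s$. The second integral equals $\int_{\partial B_L}e'\partial_\nu e$. Subtract and use \eqref{eq:amp}.
\end{proof}

\section{Analysis at imaginary frequency}\label{sec:imag}

Fix an admissible configuration and a direction $d$, and rotate so that $d=e_N$. For $k=i\kappa$ with $\kappa>0$, let $u_\pm=e^{\pm\kappa x_N}+s_\pm$ be the total fields for the directions $\mp d$. By reciprocity they have the same forward amplitude, $h(\kappa)=A(d,d,i\kappa)$. A dot denotes $\partial_\kappa$, and all quantities are evaluated at $\kappa=1$ unless $\kappa$ is displayed.

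The negative part of $u_\pm$ lies in $H^1(G)$, and testing with it gives $u_\pm\geq0$. We apply the De Giorgi--Moser theory \cite[Chapter~8]{GT}, after a reflection near $\partial K$. It shows that $u_\pm$, $1/u_\pm$ and $\dot u_\pm$ are locally bounded on $\overline G$. These qualitative bounds justify the product and chain rules below.

We use the classical amplitude and phase factorization
\[
u_\pm=we^{\pm p},\qquad w=\sqrt{u_+u_-},\qquad p=\tfrac12\log(u_+/u_-).
\]
The equations $\LL u_\pm=q_*u_\pm$ become
\begin{equation}\label{eq:wp}
\dv(w^2\sigma\nabla p)=0,\qquad\LL w=(q_*-\Gamma(p))\,w .
\end{equation}
In any push-forward of the homogeneous medium, $w\equiv1$. We define the \emph{defect} of the configuration in the direction $d$ by
\[
\D=\int_G2\,\Gamma(w)+\gamma w^2 .
\]

\begin{prop}[Sum rule]\label{prop:sum}
We have $h'(1)-2h(1)=\D$.
\end{prop}

\begin{proof}
Let $\psi_\pm=\dot u_\pm/u_\pm-\log u_\pm$. We have
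\[
(\LL-q_*)\dot u_\pm=(2q_*-\gamma)u_\pm,\qquad(\LL-q_*)(u_\pm\log u_\pm)=u_\pm\big(q_*+\Gamma(\log u_\pm)\big).
\]
Therefore
\[
\dv\sigma\big(u_\mp\nabla(u_\pm\psi_\pm)-u_\pm\psi_\pm\nabla u_\mp\big)=w^2\big(q_*-\gamma-\Gamma(\log u_\pm)\big).
\]
Add these two identities and subtract $\LL(w^2)=2w^2(q_*+\Gamma(\log u_+,\log u_-))$. The result is
\begin{equation}\label{eq:Y}
\dv Y=-4\Gamma(w)-2\gamma w^2,\qquad Y=\sigma\big(w^2\nabla(\psi_++\psi_-)+2w^2(\psi_+-\psi_-)\nabla p-\nabla w^2\big).
\end{equation}

We compute the flux of $Y$ out of the slab $|x_N|<H$ as $H\to\infty$. Let $\Phi_\kappa$ be the decaying fundamental solution of $\kappa^2-\Delta$. Cutting $s_\pm$ off near $\overline{B_R}$, we can write $s_\pm=\Phi_\kappa*g_\pm$ outside $B_{R+1}$. Here $g_\pm$ is smooth and supported in $B_{R+1}$, and $h(\kappa)=\int g_\pm e^{\mp\kappa y_N}dy$.

Put $a_\pm=e^{\mp\kappa x_N}s_\pm$. Since $\int\Phi_\kappa(x',x_N)\,dx'=e^{-\kappa|x_N|}/(2\kappa)$,
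\begin{equation}\label{eq:plane}
\int_{\R^{N-1}}a_\pm(x',\mp H)\,dx'=\frac{h(\kappa)}{2\kappa}\qquad\text{for all }H>R+1 .
\end{equation}
By the asymptotics of $\Phi_\kappa$, the functions $a_\pm$, $\dot a_\pm$ and their gradients are
\[
O\big(|x|^{-(N-1)/2}e^{-(|x|\pm x_N)/2}\big).
\]
Also $\psi_\pm=\dot a_\pm/(1+a_\pm)-\log(1+a_\pm)$. Hence no flux escapes laterally from the slab.

On the plane $x_N=H$, the terms containing $a_+$ or $\dot a_+$, and all the nonlinear terms, have integrals tending to zero. The remaining part of $Y_N$ is
\[
\partial_N(\dot a_--2a_-)-2(\dot a_--a_-).
\]
By \eqref{eq:plane}, the first term integrates to zero and the second to $-(h'(1)-2h(1))$. The plane $x_N=-H$ gives the same outward flux. Now integrate \eqref{eq:Y}.
\end{proof}

The defect controls only the product $u_+u_-$. The next lemma shows that outside the cloak it also controls each factor. Let $\Sigma=\{R+5<|x|<L\}$.

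\begin{lem}\label{lem:ext}
We have $w+|p|\leq C$ in $G_L$, $w\geq c$ in $\Sigma$, and
\[
\|w-1\|_{C^2(\Sigma)}+\|p-x_N\|_{C^2(\Sigma)}\leq C\sqrt\D .
\]
\end{lem}

\begin{proof}
Subtract from $u_\pm$ the incident wave cut off near $\overline{B_R}$, and apply \eqref{eq:coer}. Interior estimates give $|s_\pm|\leq C$ for $|x|\geq R+1$. The maximum principle then gives
\begin{equation}\label{eq:ubd}
u_\pm\leq C\quad\text{in }G_L .
\end{equation}
Outside $B_R$, the field $u_\pm$ dominates the total field of the sound-soft ball $B_R$, which is positive. So $u_\pm\geq c$ in $\Sigma$. The maximum principle for the first equation in \eqref{eq:wp} now bounds $p$ in $G_L$.

For $r>R$ let $\omega(r)^2=\int_{\mathbb S^{N-1}}(s_+^2+s_-^2)(r\theta)\,d\theta$. By separation of variables, $\omega^2$ is a series in the functions $r^{2-N}K_{l+N/2-1}(r)^2$ with nonnegative coefficients, where $K_\nu(r)=\int_0^\infty e^{-r\cosh t}\cosh(\nu t)\,dt$. Thus $\omega$ is nonincreasing and log-convex. With $\omega_0=\omega(R+4)\leq C$, log-convexity and Green's representation give
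\begin{equation}\label{eq:om}
\omega(R+3)\leq C\omega_0^{2/3},\qquad|\nabla^js_\pm(x)|\leq C\omega_0|x|^{-1/2}e^{-|x|}\quad(|x|\geq R+5,\ j\leq2).
\end{equation}
It therefore suffices to prove $\omega_0\leq C\sqrt\D$.

We first show that $\omega_0\to0$ along any sequence of configurations with $\D\to0$. A subsequence of the fields converges smoothly on compact subsets of $|x|>R+1$, with uniform decay of $s_\pm$. In the limit $w$ is constant, and so $w=1$. By \eqref{eq:wp}, $\Delta p=0$ and $|\nabla p|=1$. Then $2|\nabla^2p|^2=\Delta|\nabla p|^2=0$, so $p$ is affine. Since $e^p-e^{x_N}$ is bounded, $p=x_N$ and $s_\pm=0$.

Next, let $b=a_++a_-=w^2-1-a_+a_-$. Outside $B_R$ we have $(\Delta\pm2\partial_N)a_\pm=0$, and hence
\begin{equation}\label{eq:da}
\pm4\,\partial_Na_\pm=-(\Delta\mp2\partial_N)b .
\end{equation}
Let $H>R+6$ and $O=\{R+3<|x|<R+H+6\}$. By the Poincar\'e inequality for $w^2$ and by \eqref{eq:om}, there is a constant $\beta$ such that
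\[
\|b-\beta\|_{L^1(O)}\leq C_H\big(\sqrt\D+\omega_0^{4/3}\big).
\]

Let $|x^0|=R+4$ and suppose that $x^0_N\geq0$. The mean value property for $\Delta-1$ gives $s_\pm(x^0)=\int a_\pm\zeta_\pm$, where $\zeta_\pm\in C_c^\infty(B_1(x^0))$ is bounded in $C^2$ by $C$. Set
\[
\Xi_\pm=\int_0^H\zeta_\pm(\cdot-te_N)\,dt\in C_c^\infty(O),\qquad\text{so that}\qquad\zeta_\pm=\zeta_\pm(\cdot-He_N)+\partial_N\Xi_\pm .
\]
We estimate the contribution of the translate by \eqref{eq:om}. In the contribution of $\partial_N\Xi_\pm$ we use \eqref{eq:da} and move all derivatives onto $\Xi_\pm$. If $x_N^0<0$, we translate downwards instead. Taking the supremum over $x^0$ gives
\[
\omega_0\leq CH^{-1/2}\omega_0+C_H\big(\sqrt\D+\omega_0^{4/3}\big).
\]
Fix $H$ so large that the first term can be absorbed. If $\D\leq c$, then $\omega_0$ is small and the last term can be absorbed too. If $\D>c$, the claim follows from $\omega_0\leq C$.
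\end{proof}

Fix $\chi\in C_c^\infty(B_L)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{L-1}$. Define
\[
W=1+\chi(w-1),\qquad P=x_N+\chi(p-x_N).
\]
The bounds of Lemma~\ref{lem:ext} hold for $W$ and $P$ as well. In addition,
\begin{equation}\label{eq:WP}
\int_G\Gamma(W)+\gamma W^2\leq C\D,\qquad\dv(W^2\sigma\nabla P)=f_1,\qquad\LL W=(q_*-\Gamma(P))W+f_2,
\end{equation}
where $f_1,f_2$ are supported in $\Sigma$ and $|f_1|+|f_2|\leq C\min(1,\sqrt\D)$.

We now return to real frequencies. Analytic continuation alone would bound $\D$ by a small power of $V_d$. To get a linear bound, we first show that $\D$ controls the whole forward amplitude, up to a multiple of $k^2$.

\begin{thm}\label{thm:band}
For every admissible configuration and every direction $d$, we have $\D\leq CV_d$.
\end{thm}

\begin{proof}
Test the last equation in \eqref{eq:WP} with $|\eta|^2/W$ and use $\Gamma(W,|\eta|^2/W)\leq\Gamma(\eta)$. This gives the ground state inequality
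\begin{equation}\label{eq:gs}
\int_G\Gamma(P)|\eta|^2\leq C\|\eta\|_*^2 ,
\end{equation}
first for bounded $\eta$ with compact support, and then by density.

Let $k\in T\setminus J$. We apply Lemma~\ref{lem:var} with $\hat x=d$, $U=We^{ikP}$ and $U'=We^{-ikP}$. By \eqref{eq:pass} and \eqref{eq:WP},
\[
\mathcal B=\int_{G_L}\Gamma(W)+k^2W^2(\Gamma(P)-q)=\alpha k^2+O(\D/\Im k),\qquad\alpha=\int_{G_L}W^2(\Gamma(P)-q_*).
\]
With $\xi=e^{ikP}\eta$, the equations in \eqref{eq:WP} give
\[
r(\eta)=\int_{G_L}(1+k^2)\Gamma(W,\xi)+k^2(q_*-q)W\xi+\big(k^2f_2-ikf_1/W\big)\xi .
\]
Since $|P|\leq C$ in $G_L$, inequality \eqref{eq:gs} yields $\int_{G_L}\Gamma(\xi)+q_*|\xi|^2\leq C\|\eta\|_*^2$. Hence, by \eqref{eq:pass},
\[
|r(\eta)|\leq C\sqrt\D\,\|\eta\|_*/\Im k .
\]
The same bound holds for $r'$. By \eqref{eq:coer}, $\|s\|_*\leq C\sqrt\D/(\Im k)^2$. Writing $A(k)=A(d,d,k)$, we conclude that
\begin{equation}\label{eq:apriori}
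|A(k)+\alpha k^2|\leq C\D/(\Im k)^3\qquad\text{for }k\in T\setminus J .
\end{equation}

We may assume $V_d<\infty$, so that $A$ has no poles on $J$. Let $S=|\alpha|+\D$ and $F(k)=(k-k_1)^3(k-k_2)^3A(k)$. On $J$ we have $|F|\leq CV_d$. The rest of $\partial T$ meets the real axis transversally, so \eqref{eq:apriori} gives $|F|\leq CS$ there. Apply the two-constants theorem, that is, the maximum principle for $\log|F|$ with the harmonic measure of $J$ in $T$. For some $\theta=\theta(J)\in(0,1)$ we get
\[
\max_{|k-i|\leq1/4}|A(k)|\leq CV_d^\theta(S+V_d)^{1-\theta}.
\]
By Proposition~\ref{prop:sum} and Cauchy's estimate, $\D$ is at most $C$ times the left side. By \eqref{eq:apriori} at $k=i$, so is $|\alpha|$. Therefore $S\leq CV_d^\theta(S+V_d)^{1-\theta}$, which implies $S\leq CV_d$.
\end{proof}

\section{Full and partial cloaks for arbitrary contents}\label{sec:arb}

A single homogeneous content, chosen independently of the cloak, gives the sharp lower bound.

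\begin{thm}\label{thm:mass}
Let $N\geq2$. There is $q_0=q_0(N,R)>0$ with the following property. Fill $B_1$ with the lossless medium $\sigma=I$, $q=q_0$. Then every admissible cloak of mass $M$ satisfies
\begin{equation}\label{eq:mass}
V_d\geq\frac c{1+M}\qquad\text{for every }d\in\mathbb S^{N-1}.
\end{equation}
The same is true for each absorbing content $\sigma=I$, $q=1+i\beta/k$ with $\beta>0$, where $c$ then depends also on $\beta$.

Moreover, \eqref{eq:main} holds for $M\geq C$. It remains true, with $M=1/\lambda$, if the constraint on the mass is replaced by the condition $\lambda I\leq\sigma\leq\lambda^{-1}I$ in the cloak.
\end{thm}

\begin{proof}
Here $K=\emptyset$ and $W-1\in H^1_0(B_L)$. The Poincar\'e and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:L1}
\|W-1\|_{L^1(B_L)}^2\leq C\|\nabla W\|_{L^1(B_L)}^2\leq C\int_{B_L}\|\sigma^{-1}\|\int_{B_L}\Gamma(W)\leq C(1+M)\D .
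\end{equation}

For the lossless content, $\Delta u_\pm=q_0u_\pm$ in $B_1$. By \eqref{eq:ubd} and the mean value property,
\[
u_\pm\leq C\Big(\int_{\mathbb S^{N-1}}e^{\sqrt{q_0}\,\theta_1/2}\,d\theta\Big)^{-1}\quad\text{in }B_{1/2},
\]
with $C$ depending only on $N$ and $R$. Choose $q_0$ so that the right side is at most $1/2$. Then $W\leq1/2$ in $B_{1/2}$, and \eqref{eq:L1} gives $\D\geq c/(1+M)$.

For the absorbing content, $\gamma=\beta$ in $B_1$, so $\beta\int_{B_1}W^2\leq\D$. Either $\D\geq\beta|B_1|/4$, or $\int_{B_1}W\leq|B_1|/2$ and \eqref{eq:L1} applies again.

In both cases Theorem~\ref{thm:band} yields \eqref{eq:mass}. If $\sigma\geq\lambda I$ in the cloak, its mass is at most $C/\lambda$. The upper bounds follow from Proposition~\ref{prop:lossy} below with $\ep^N=C/M$.
\end{proof}

\section{Full and partial cloaks with a sound-hard lining}\label{sec:hard}

In this section $N=3$ and $K=\overline{B_1}$. We fix unit vectors $d_1,\dots,d_6$ such that the matrices $d_j\otimes d_j$ span the symmetric $3\times3$ matrices. Every nonempty open subset of $\mathbb S^2$ contains such a family. Constants may now depend on these vectors. Repeated indices $a,b,e$ are summed from $1$ to $3$.

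\begin{thm}\label{thm:hard}
Let $(\overline{B_1},\sigma,q)$ be admissible and satisfy \eqref{eq:reg}.
\begin{enumerate}
\item[\rm a)] We have
\[
\max_jV_{d_j}\geq c\left(\frac\lambda{\log(2\Lambda/\lambda)}\right)^8 .
\]
\item[\rm b)] Suppose that $\sigma$ is a constant multiple of $I$ in $G\cap B_{2\varrho}(x^0)$, for some $x^0\in\partial B_1$ and $0<\varrho\leq1/2$. Then $\max_jV_{d_j}\geq c_\varrho\lambda^5$, whatever the value of $\Lambda$.
\end{enumerate}
\end{thm}

Proposition~\ref{prop:neutral} below shows that the order in b) is attained.

Let $\D$ be the largest of the six defects. By Theorem~\ref{thm:band} it is enough to bound $\D$ from below, so we assume throughout that $\D\leq c$.

\subsection{Harmonic coordinates}

Let $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ solve $\LL\varphi=0$ in $G_L$, with $\varphi=x$ on $\partial B_L$ and the sound-hard condition on $\partial B_1$. Then $|\varphi|\leq L$. Set
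\[
m=\tfrac13\Gamma(\varphi_a,\varphi_a),\qquad\Theta_{ab}=\Gamma(\varphi_a,\varphi_b)-m\delta_{ab},\qquad E(\eta)=\int_{G_L}\Gamma(\eta),
\]
and $\Sigma'=\{R+6\leq|x|\leq L\}$. If $\Theta=0$, then $\varphi$ is a harmonic morphism in the sense of \cite{Fug}. We show that a small defect makes $\Theta$ weakly small.

\begin{lem}\label{lem:conf}
We have $\|\varphi-x\|_{C^1(\Sigma')}\leq C\sqrt\D$ and $\int_{G_L}m\leq C$. For every bounded real $\eta\in H^1(G_L)$,
\begin{equation}\label{eq:conf}
\Big|\int_{G_L}\eta\,\Theta_{ab}\Big|\leq C\sqrt\D\Big(E(\eta)+\int_{\Sigma'}\eta^2\Big)^{1/2}+C\D\|\eta\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal H$ be the space of functions in $H^1(G_L)$ that vanish on $\partial B_L$, and let $v_j=d_j\cdot\varphi$. Testing $\LL v_j=0$ with $\eta^2v_j$ gives the Caccioppoli inequality
\begin{equation}\label{eq:cac}
\int\eta^2\Gamma(v_j)\leq4L^2E(\eta)\qquad\text{for bounded }\eta\in\mathcal H .
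\end{equation}

Let $W_j,P_j$ be the functions in \eqref{eq:WP} for the direction $d_j$. Then $z_j=P_j-v_j$ lies in $\mathcal H$ and $|z_j|\leq C$. Test the equation for $P_j$ with $z_j$ and the equation for $v_j$ with $W_j^2z_j$. This gives
\[
I_j:=\int W_j^2\Gamma(z_j)=-\int f_1z_j+2\int W_jz_j\,\Gamma(v_j,W_j).
\]
We estimate the first term by the Poincar\'e inequality in $\Sigma$, and the second by \eqref{eq:cac} with $\eta=W_jz_j$. We obtain $I_j\leq C\sqrt\D(\sqrt{I_j}+\sqrt\D)$, and so $I_j\leq C\D$.

In particular $\|\varphi-x\|_{H^1(\Sigma)}\leq C\sqrt\D$. The map $\varphi-x$ is harmonic in $\Sigma$ and vanishes on $\partial B_L$, so the $C^1$ bound follows. Then $3\int m=\int_{\partial B_L}\varphi_a\partial_\nu\varphi_a\leq C$.

It suffices to prove \eqref{eq:conf} for $\eta\in\mathcal H$. Indeed, we can write $\eta=\chi\eta+(1-\chi)\eta$ and use $|\Theta|\leq C\sqrt\D$ in $\Sigma'$.

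Let $Z=\prod_j\vartheta(W_j)$, where $\vartheta$ is $0$ on $[0,1/4]$, $1$ on $[1/2,\infty)$, and affine in between. Then
\[
1-Z\in\mathcal H,\qquad Z\leq16W_j^2,\qquad Z/W_j\leq4,\qquad E(Z)+E(Z/W_j)\leq C\D .
\]
We decompose
\[
\Gamma(v_j)-Zq_*=Z\big(\Gamma(P_j)-q_*\big)-Z\big(2\Gamma(v_j,z_j)+\Gamma(z_j)\big)+(1-Z)\Gamma(v_j).
\]
Each of the three terms, integrated against $\eta$, is $O(\sqrt\D\,E(\eta)^{1/2}+\D\|\eta\|_\infty)$. For the first, test the last equation in \eqref{eq:WP} with $\eta Z/W_j$. For the second, use $I_j\leq C\D$ and \eqref{eq:cac}. For the third, apply \eqref{eq:cac} to both $\eta$ and $1-Z$.

Thus the quadratic form of the symmetric matrix $\int\eta\,(\Gamma(\varphi_a,\varphi_b)-Zq_*\delta_{ab})$ obeys this bound at each $d_j$. By the choice of the $d_j$, so does the whole matrix, and therefore so does its traceless part.
\end{proof}

In the plane, harmonic coordinates with convex boundary data are injective \cite{AN}. In $\R^3$ their Jacobian can change sign \cite{BMN}, so we cannot invert $\varphi$. We use instead that its fibers have small capacity.

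\begin{lem}\label{lem:cap}
Let $0<t\leq1/10$ and $\D\leq t^5$. For every $y^0\in\R^3$ there is $f\in H^1(\R^3)$ such that
\[
f=1\ \text{ a.e.\ on }\{x\in G_L:|\varphi(x)-y^0|\leq2t\},\qquad\|f\|_{H^1(\R^3)}^2\leq Ct/\lambda .
\]
\end{lem}

\begin{proof}
Let $\mu$ be the image of the measure $m\,dx$ under $\varphi$. Set $S=\sup r^{-3}\mu(B_r(y^1))$, the supremum being taken over $r\geq t$ and $y^1\in\R^3$. It is finite, and radii $r\geq1$ contribute at most $C$.

For $t\leq r\leq1$ let $X(y)=(y-y^1)(r^2+|y-y^1|^2)^{-3/2}$. Its divergence is positive, has integral $4\pi$, and is at least $cr^{-3}$ on $B_r(y^1)$. Testing $\LL\varphi_a=0$ with $X_a(\varphi)$ gives
\[
\int\dv X\,d\mu=\int_{\partial B_L}X_a\,\partial_\nu\varphi_a-\int_{G_L}\Theta_{ab}\,(\partial_bX_a)(\varphi).
\]
The boundary term is at most $4\pi+C\sqrt\D\,r^{-2}\leq C$. Summing over dyadic shells gives
\[
\int\big(|\nabla X|^2+|\nabla^2X|^2\big)\,d\mu\leq CSr^{-5}.
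\]
Since $m\geq1/2$ in $\Sigma'$, inequality \eqref{eq:conf} bounds the term containing $\Theta$ by $C(\D Sr^{-5})^{1/2}+C\D r^{-3}$. Hence $S\leq C+C\sqrt S$, and so $S\leq C$.

Let $f=\min\{1,(3-|\varphi-y^0|/t)_+\}$ in $G_L$. Then
\[
\int_{G_L}|\nabla f|^2\leq\lambda^{-1}E(f)\leq C\lambda^{-1}t^{-2}\mu(B_{3t}(y^0))\leq Ct/\lambda .
\]
Also $f=0$ in $\Sigma'\setminus B_1(y^0)$, so the Poincar\'e inequality bounds its $L^2$ norm in the same way. Finally, extend $f$ from the fixed domain $G_L$ to $\R^3$.
\end{proof}

\subsection{The degree argument}

There is no retraction of a ball onto its boundary sphere. If $\varphi$ had a continuous inverse defined on all of $B_L$, that inverse would avoid $B_1$ and would produce such a retraction. We build a substitute for the inverse by collapsing the fibers of $\varphi$, and then use the solid angle form as a test field.

\begin{proof}[Proof of Theorem~\ref{thm:hard} a)]
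Let
\[
n=C_1\log(2\Lambda/\lambda),\qquad t=c_1\lambda/n ,
\]
where $c_1$ is small and $C_1$ is then chosen large. We show that $\D\geq ct^8$, and we may assume $\D\leq t^5$.

\emph{Step 1: collapsing the fibers.} Choose at most $Ct^{-3}$ smooth functions $\chi_\alpha\geq0$ whose sum is $1$ on $B_{R+8}$. We require that they be supported in balls $B_{2t}(y^\alpha)$ of bounded overlap and that $|\nabla^j\chi_\alpha|\leq Ct^{-j}$ for $j\leq3$. Let $Z_\alpha=\varphi^{-1}(B_{2t}(y^\alpha))$, and let $f_\alpha$ be given by Lemma~\ref{lem:cap}.

We use the planar Sobolev inequality
\[
\|f\|_{L^n(\R^2)}\leq C_0\sqrt n\,\|f\|_{H^1(\R^2)}\qquad(n\geq2),
\]
where $C_0$ is an absolute constant. For $i=1,2,3$, let $N_{\alpha,i}$ be the set of $s\in\R$ for which the $H^1$ norm of $f_\alpha$ on the plane $x_i=s$ exceeds $(3C_0\sqrt n)^{-1}$. By Fubini's theorem and Chebyshev's inequality,
\[
|N_{\alpha,i}|\leq Cnt/\lambda\leq1/10
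\]
if $c_1$ is small. For a.e.\ $s\notin N_{\alpha,i}$, the section $Z_\alpha\cap\{x_i=s\}$ has area at most $3^{-n}$.

Define $\Pi_\alpha:\R^3\to\R^3$ by
\[
\Pi_\alpha(x)_i=x_i-|N_{\alpha,i}\cap(-\infty,x_i)| .
\]
This map is $1$-Lipschitz and $|\Pi_\alpha(x)-x|\leq1/5$. The derivative of its $i$-th component vanishes a.e.\ where $x_i\in N_{\alpha,i}$. Therefore the set
\[
Q=\bigcup_\alpha\big(Z_\alpha\cap\{\nabla\Pi_\alpha\neq0\}\big)
\]
has volume at most $Ct^{-3}3^{-n}$. For $C_1$ large this gives
\begin{equation}\label{eq:Q}
\Lambda|Q|\leq t^6 .
\end{equation}

\emph{Step 2: the test field.} Let $\zeta\in C_c^\infty(B_{R+8})$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $\overline{B_{R+7}}$. Set
\[
\Psi(x,y)=\zeta(y)\sum_\alpha\chi_\alpha(y)\Pi_\alpha(x)+(1-\zeta(y))\,y .
\]
By Lemma~\ref{lem:conf} and the maximum principle, $|\varphi|\leq R+7$ in $G\cap B_{R+6}$. Also $|\varphi-x|\leq1/5$ in $\Sigma'$. Hence $|\Psi(x,\varphi(x))-x|\leq1/5$ throughout $G_L$. Because the obstacle has been removed, this implies
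\[
|\Psi(x,\varphi(x))|\geq4/5\qquad\text{for }x\in G_L .
\]

Where $\Psi\neq0$, define
\[
X_a(x,y)=\frac{\epsilon_{abe}\det(\Psi,\partial_{y_b}\Psi,\partial_{y_e}\Psi)}{2|\Psi|^3}.
\]
This field represents the pull-back by $\Psi(x,\cdot)$ of the solid angle form, which is closed. So $\dv_yX=0$. For $|y|\geq R+8$ we have $X=y/|y|^3$.

The field $X$ is a smooth function of $y$ and of the points $\Pi_\alpha(x)$, so the chain rule applies to $X(x,\varphi(x))$. Near $y=\varphi(x)$, only the indices with $x\in Z_\alpha$ occur. Thus at $y=\varphi(x)$,
\begin{equation}\label{eq:Xb}
|\nabla_y^jX|\leq Ct^{-2-j}\quad(j\leq2),\qquad|\nabla_x\nabla_y^jX|\leq Ct^{-2-j}\,\mathbf 1_Q\quad(j\leq1).
\end{equation}

\emph{Step 3: the flux.} Test $\LL\varphi_a=0$ with $X_a(x,\varphi(x))$. The matrix $\eta_{ab}=(\partial_{y_b}X_a)(x,\varphi(x))$ is traceless, so
\[
\int_{\partial B_L}\frac{x_a}{L^3}\,\partial_\nu\varphi_a=\int_{G_L}\Theta_{ab}\,\eta_{ab}+\int_{G_L}\sigma\nabla\varphi_a\cdot(\nabla_xX_a)(x,\varphi(x)).
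\]
The left side is $4\pi+O(\sqrt\D)$. By \eqref{eq:Q}, \eqref{eq:Xb} and $\int m\leq C$, the last integral is at most $Ct^{-2}(\Lambda|Q|)^{1/2}\leq Ct$. For the same reasons, $E(\eta_{ab})\leq Ct^{-8}$ and $|\eta_{ab}|\leq Ct^{-3}$. Now \eqref{eq:conf} gives
\[
4\pi\leq Ct+C\sqrt\D\,t^{-4}+C\D t^{-3}.
\]
Since $t$ is small and $\D\leq t^5$, it follows that $\D\geq ct^8$.
\end{proof}

\subsection{The sharp bound for a locally homogeneous density}

\begin{proof}[Proof of Theorem~\ref{thm:hard} b)]
Suppose that $\D/\lambda^5\to0$ along a sequence of configurations with the same $\varrho$. We have $\sigma=\ell I$ in $G\cap B_{2\varrho}(x^0)$, with $\ell\geq\lambda$. There $\varphi$ is harmonic, is smooth up to $\partial B_1$, and satisfies $\partial_\nu\varphi=0$ on $\partial B_1$. Constants in this proof may depend on $\varrho$.

Apply Lemma~\ref{lem:cap} with $t$ a small fixed multiple of $\lambda$. Each set $\{|\varphi-y^0|\leq2t\}$ then has volume less than that of $G\cap B_{\varrho/2}(x^0)$. Hence $|\nabla\varphi|\geq c\lambda$ at some point of $G\cap B_{\varrho/2}(x^0)$.

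Let $x^*$ maximize $(\varrho-|x-x^0|)^2|\nabla\varphi(x)|$ over $\overline G\cap B_\varrho(x^0)$. Put
\[
\delta=\tfrac12(\varrho-|x^*-x^0|),\qquad g=|\nabla\varphi(x^*)|\geq c\lambda\delta^{-2},\qquad\psi(z)=\frac{\varphi(x^*+\delta z)-\varphi(x^*)}{\delta g}.
\]
The map $\psi$ is harmonic in the unit ball minus the rescaled obstacle. It satisfies $|\nabla\psi|\leq4$ and $|\nabla\psi(0)|=1$. The rescaled obstacles have bounded curvature. By the Schauder estimates for the Neumann problem, a subsequence of the domains and maps converges locally in $C^1$, up to the obstacle.

Let $\eta$ be smooth with compact support in the limit domain. Apply \eqref{eq:conf} to $\eta((x-x^*)/\delta)$. This gives
\[
\Big|\int\eta\big(\nabla\psi_a\cdot\nabla\psi_b-\tfrac13|\nabla\psi|^2\delta_{ab}\big)\Big|\leq C_\eta\frac{\sqrt{\D\ell\delta}+\D}{\ell\delta^3g^2}\leq C_\eta\Big(\sqrt{\D/\lambda^5}+\D/\lambda^3\Big)\longrightarrow0 .
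\]
So the limit, which we again call $\psi$, satisfies $D\psi\,D\psi^T=D\psi^TD\psi=\frac13|\nabla\psi|^2I$. Harmonic maps satisfy $\dv(D\psi^TD\psi-\frac12|\nabla\psi|^2I)=0$. Therefore $|\nabla\psi|\equiv1$, and $D\psi$ is invertible.

If the origin lies on the limit obstacle, this contradicts the Neumann condition. Otherwise the origin is an interior point, and $|x^0-x^*|/\delta$ is bounded below. Let $\theta$ be a limit point of $(x^0-x^*)/|x^0-x^*|$. For small $s>0$, the choice of $x^*$ gives $|\nabla\psi(s\theta)|\leq4/(2+s)^2<1$, which is again a contradiction.
\end{proof}

\section{Blow-up construction of three specific cloaks}\label{sec:con}

Let $F$ be bi-Lipschitz and equal to the identity outside $B_R$. The push-forward
\[
F_*\sigma=\frac{DF\,\sigma\,DF^T}{\det DF}\circ F^{-1},\qquad F_*q=\frac q{\det DF}\circ F^{-1},
\]
with obstacle $F(K)$, has the same scattering amplitude as $(K,\sigma,q)$; see \cite[Lemma~2.1]{LLRU}.

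Let $r_0=(1+R)/2$ and let $\ep$ be small. Define $F_\ep^{-1}(x)=g(|x|)x/|x|$ as follows: $g(r)=\ep r$ for $r\leq r_0$, $g(r)=r$ for $r\geq R$, and $1/g$ is affine on $[r_0,R]$. On that interval $g'$ is comparable to $g^2/\ep$. The radial and tangential eigenvalues of $(F_\ep)_*I$ are $(g/r)^{N-1}/g'$ and $g'(g/r)^{N-3}$. Hence
\begin{equation}\label{eq:outer}
c\,\ep^{\max(1,N-2)}I\leq(F_\ep)_*I\leq C\ep^{-1}I\qquad\text{for }r_0<|x|<R .
\end{equation}
In the first two constructions, the virtual medium is $(I,1)$ for $|y|>\ep r_0$. We specify it in the layer $\mathcal A=\{\ep<|y|<\ep r_0\}$ and push it forward by $F_\ep$.

\subsection{A full cloak with a lossy layer}

Take $\sigma=\ep^2I$ and $q=1+i/k$ in $\mathcal A$. This is a causal version of the high-density layer of \cite{LLS,LS}. We include a proof because we need uniformity on $J$ for this particular density.

\begin{prop}\label{prop:lossy}
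For $\ep\leq c$, this cloak satisfies $c\ep^NI\leq\sigma\leq C\ep^{-1}I$ and $M\leq C\ep^{-N}$. For every admissible content, $V\leq C\ep^N$.
\end{prop}

\begin{proof}
In the physical layer $\sigma=\ep^NI$, so the first claim follows from \eqref{eq:outer}.

We estimate $V$ in the virtual space. Let $\mathcal A'$ be the outer half of $\mathcal A$, and set
\[
\|\eta\|_\ep^2=\|\eta\|_{H^1(B_L\setminus B_{\ep r_0})}^2+\int_{\mathcal A}|\eta|^2+\ep^2\int_{\mathcal A'}|\nabla\eta|^2 .
\]
By scaling, the restriction of $\eta$ to $B_L\setminus B_{\ep r_0}$ has an extension $\tilde\eta$ with $\|\tilde\eta\|_{H^1(B_L)}\leq C\|\eta\|_\ep$.

In Lemma~\ref{lem:var}, let $U$ and $U'$ be $e$ and $e'$ multiplied by a cutoff that rises from $0$ to $1$ across $\mathcal A'$, with gradient at most $C/\ep$. Then $|\mathcal B|\leq C\ep^N$, and
\[
r(\eta)=\int_{\mathcal A'}(\ep^2\nabla U\cdot\nabla\eta-k^2qU\eta)-\int_{B_{\ep r_0}}(\nabla e\cdot\nabla\tilde\eta-k^2e\tilde\eta).
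\]
Thus $|r(\eta)|\leq C\ep^{N/2}\|\eta\|_\ep$, and likewise for $r'$. It remains to prove that $\|s\|_\ep\leq C\ep^{N/2}$.

Suppose not. After normalizing, there is a sequence of contents, directions and wave numbers with $\ep\to0$, $k$ convergent, $\|s\|_\ep=1$ and $|r(\eta)|\leq o(1)\|\eta\|_\ep$. A weak limit of $\tilde s$ in $H^1(B_L)$ solves the Helmholtz equation away from the origin, hence everywhere, and it is outgoing. So it vanishes. Consequently $\tilde s\to0$ in $L^2(B_L)$, and $s\to0$ in $C^1$ near $\partial B_L$.

Test the equation for $s$ with $\bar s$ in $G_L$ and take imaginary parts. Since $\Im q\geq0$ everywhere and $\Im q=1/k$ in $\mathcal A$, we get $\int_{\mathcal A}|s|^2\to0$. Next test with $\zeta^2\bar s$, where $\zeta$ rises from $0$ to $1$ across $\mathcal A\setminus\mathcal A'$ and $|\nabla\zeta|\leq C/\ep$. This gives
\[
\int_{G_L}\zeta^2\Gamma(s)\leq C\int_{B_L\setminus B_\ep}|s|^2+o(1)\longrightarrow0 .
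\]
Hence $\|s\|_\ep\to0$, a contradiction.
\end{proof}

\subsection{A full cloak with a neutral coating}

Let $N=3$, and let the virtual ball $\overline{B_\ep}$ be sound-hard. With $b=1/r_0$, take in $\mathcal A$ the constants
\[
\sigma=\sigma_1I,\qquad\sigma_1=\frac{2+b^3}{2(1-b^3)},\qquad q=\frac1{1-b^3}.
\]
This is the neutral coated sphere of \cite{HS}. Placing a tuned coating inside the blown-up region is the idea of \cite{AKLL}.

\begin{prop}\label{prop:neutral}
For $\ep\leq c$, this cloak satisfies $c\ep I\leq\sigma\leq C\ep^{-1}I$, with $\sigma=\ep\sigma_1I$ for $1<|x|<r_0$. Its visibility is $V\leq C\ep^5$.
\end{prop}

\begin{proof}
The bounds on $\sigma$ follow from \eqref{eq:outer}. Rescale the coated ball to radius $1$, so that the wave number becomes $z=k\ep r_0$. Let $\beta_l$ be the eigenvalue of its Dirichlet-to-Neumann map on spherical harmonics of degree $l$, and let $\beta_l^0=zj_l'(z)/j_l(z)$. Both are analytic in $z^2$ near $0$.

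The value of $q$ gives $\beta_0=-z^2/3+O(z^4)$, so $\beta_0-\beta_0^0=O(z^4)$. For $l=1$ the static radial solution is $r+b^3/(2r^2)$. The value of $\sigma_1$ then gives $\beta_1=1+O(z^2)$, so $\beta_1-\beta_1^0=O(z^2)$. For all $l$, the Dirichlet principle gives $-Cz^2\leq\beta_l,\beta_l^0\leq C(1+l)$.

Separation of variables yields
\[
A=\frac{4\pi}{ik}\sum_{l\geq0}(2l+1)\,t_l\,P_l(\hat x\cdot d),\qquad t_l=-\frac{j_l(z)}{h_l(z)}\,\frac{\beta_l-\beta_l^0}{\beta_l-zh_l'(z)/h_l(z)},
\]
where $h_l$ is the outgoing spherical Hankel function. We have $|j_l/h_l|\leq z^{2l+1}$ and $\Re(zh_l'/h_l)\leq-1$; see \cite[Section~2.6]{Ned}. Hence $\sum(2l+1)|t_l|\leq Cz^5$.
\end{proof}

\subsection{An exact partial cloak for coplanar directions}

Some condition on the directions is necessary in Theorem~\ref{thm:hard}. The following example combines the flat screen of \cite{LLRU} with the carpet map of \cite{LP}.

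\begin{prop}\label{prop:flat}
In $\R^3$ there is an admissible configuration with $K=\overline{B_1}$ such that $A(\hat x,d,k)=0$ for all $\hat x$ and $k$ whenever $d\cdot e_3=0$.
\end{prop}

\begin{proof}
Consider the map $y\mapsto y+\frac12\operatorname{sgn}(y_3)(1-|y|)_+e_3$. It takes the complement of the disc $\{y_3=0,\ |y|\leq1\}$ onto the complement of a convex double cone, and it is bi-Lipschitz on each open half-space. Follow it by a radial bi-Lipschitz map that takes the double cone to $\overline{B_1}$ and fixes the exterior of $B_R$. Call the composition $F$.

The medium $(F_*I,F_*1)$ is regular. If $d\cdot e_3=0$, the plane wave satisfies the Neumann condition on both faces of the disc. A change of variables in the weak formulation shows that $e^{ikd\cdot F^{-1}(x)}$ is the total field.
\end{proof}

\section{Discussion}\label{sec:dis}

Theorem~\ref{thm:mass} places the known schemes on a common scale. Blowing up a ball of radius $\ep$ costs a mass of order $|\log\ep|$ for $N=2$ and $\ep^{-1}$ for $N=3$ \cite{Nor1}. These are the reciprocals of the accuracies in \cite{KOVW}. The better accuracy $\ep^N$ of Proposition~\ref{prop:lossy} comes with a layer of mass $\ep^{-N}$, and \eqref{eq:mass} shows that on a band this cost cannot be avoided. For pentamode materials \cite{Nor1}, $\sigma^{-1}$ is not the physical density, and \eqref{eq:mass} is then a restriction on the coefficient rather than on the weight.

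Partial cloaks behave differently in our two settings. For arbitrary contents, one incident direction costs as much as all of them, up to a constant. With a sound-hard lining, consider the apertures $\{d:|d\cdot e_3|\leq\tau\}$ of \cite{LLRU}. For $\tau=0$, Proposition~\ref{prop:flat} gives a regular cloak that is exact at every frequency. For every $\tau>0$, Theorem~\ref{thm:hard} excludes exactness on any band and forces the contrast to grow at least like a power of the reciprocal of the error.

Two questions are not settled here. For a sound-hard lining and general $\lambda I\leq\sigma\leq\lambda^{-1}I$, we have located the least visibility only between $c(\lambda/\log(2/\lambda))^8$ and $C\lambda^5$. The exponent $5$ is proved optimal only under the hypothesis of Theorem~\ref{thm:hard}~b). Also, our proofs require a band of positive length and a density that does not depend on the frequency, so a single frequency and dispersive densities are not covered.

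\end{document}
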